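\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Bl}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Cp}{\mathcal{C}^p}
\newcommand{\Cs}{\mathcal{C}^s}
\newcommand{\htop}{h_{\mathrm{top}}}

\title[Almost specification and intrinsic ergodicity]{On almost specification and intrinsic ergodicity: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kwietniak, Oprocha and Rams proved that neither almost specification nor weak specification makes a shift space intrinsically ergodic, that the first property does not imply the second, and that a shift space satisfying the Climenhaga--Thompson uniqueness criterion can have a factor with several measures of maximal entropy. We give a short, self-contained proof of all of this. It rests on one symbol-by-symbol decoder. The decoder bounds the entropy of the counterexample, and once it is given reset symbols it also produces the intrinsically ergodic extension. No recurrence, series or general uniqueness criterion is needed.
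\end{abstract}
\maketitle

A shift space with the specification property is \emph{intrinsically ergodic}: it carries exactly one measure of maximal entropy \cite{Bowen}. Climenhaga and Thompson \cite[p.~798]{CT} asked whether almost specification is enough for this. Kwietniak, Oprocha and Rams \cite{KOR}, and independently Pavlov \cite{P1}, showed that it is not. The main theorem of \cite{KOR}, which is Theorem~\ref{main} below, also treats weak specification and shows that the uniqueness criterion of \cite{CT} does not pass to factors. Our purpose is to simplify its proof.

The existing arguments have two substantial steps. The first is an upper bound for the entropy of the counterexample. It comes from a recurrence and a condition on a series in \cite{KOR}, and from a replacement argument for measures in the preprint of \cite{P1}. The shortest route known to us is Pavlov's later generating function criterion for coded shifts \cite{P2}. The second step is the intrinsic ergodicity of an extension. In \cite{KOR} it requires a lower estimate for the recurrence together with \cite[Theorem~C]{CT}.

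We replace both steps by one observation. In the counterexample, the zeros that precede a run of nonzero symbols leave enough room to write down the length and the sign of that run. The good words are therefore the outputs of a decoder which reads a four-letter alphabet and writes one symbol for each symbol read, so there are at most $4^n$ of them of length $n$. If we add reset symbols and record the input above the output, we obtain an extension which, off a set of smaller entropy, is just a full shift.

Several ingredients are borrowed. Up to reflection and the choice of constants, our shift $Y$ is the example of \cite[Theorem~1.1]{P1}, which is a relative of Haydn's example \cite{Haydn} and is close to those of \cite{KOR}. Prefixing a message by its length is standard in coding theory (see \cite{Elias}), and Lemma~\ref{decode} can be read as a constructive form of the Kraft-type inequalities of \cite{KOR,P2}. That coded shifts arise as factors of synchronized ones is due to Blanchard and Hansel \cite{BH}. Proving uniqueness through an isomorphism off a set of small entropy is a classical method (see \cite{Hofbauer}). What we add is the decoder and its use for both steps.

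\section{Basic definitions and notation}

For a finite alphabet $\Lambda$, the set of words over $\Lambda$ is $\Lambda^*$, the empty word is $\epsilon$, and $|w|$ is the length of $w$. A \emph{shift space} is a closed subset $Z$ of $\Lambda^\N$ invariant under the left shift. Its \emph{language} $\Bl(Z)$ consists of the words that appear in points of $Z$. For $\mathcal L\subset\Lambda^*$ put
\[
h(\mathcal L)=\limsup_{n\to\infty}\frac1n\log\#(\mathcal L\cap\Lambda^n),
\]
so that $\htop(Z)=h(\Bl(Z))$.

Suppose that $\HH\subset\Lambda^*$ contains a nonempty word and is closed under concatenation and under taking prefixes. The suffixes of members of $\HH$ then form a family that is closed under subwords, and each of them extends on either side within this family. They are thus the language of a shift space, which we say is \emph{generated} by $\HH$.

Besides the variational principle and the ergodic theorem, we use three standard facts; see \cite{Walters} and \cite[Proposition~2.1]{CT}.
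\begin{itemize}
\item On the full shift over $q$ symbols the uniform Bernoulli measure has entropy $\log q$, and every other invariant measure has smaller entropy.
\item The entropy of a measure is the average of the entropies of its ergodic components.
\item The invariant measures of a one-sided and a two-sided shift space with the same language are in entropy-preserving bijection.
\end{itemize}

\section{Specification properties}

Almost specification was introduced by Pfister and Sullivan \cite{PS} and Thompson \cite{T}, and weak specification by Marcus \cite{Marcus} and Dateyama \cite{Dateyama}. We work with the symbolic definitions used in \cite{KOR}.

A shift space $Z$ has the \emph{almost specification property} if there is a nondecreasing function $\theta$, with $\theta(n)\le n$ and $\theta(n)/n\to0$, such that any $w_1,\dots,w_m\in\Bl(Z)$ can be turned into words $v_1,\dots,v_m$ with $v_1\cdots v_m\in\Bl(Z)$ by changing at most $\theta(|w_i|)$ symbols of each $w_i$.

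It has the \emph{weak specification property} if there is a function $t$, with $t(n)/n\to0$, such that for any $u,w\in\Bl(Z)$ some word $v$ of length $t(|w|)$ satisfies $uvw\in\Bl(Z)$.

\section{Shift spaces with several measures of maximal entropy}

\subsection{Construction of $Y$}

Let $D=\{1,2,3,4\}$ and $A=D\cup\{0\}\cup(-D)$. A \emph{packet} is a word
\[
0^ku,\qquad\text{where } k\ge1,\quad u\in D^*\cup(-D)^*,\quad |u|<2^{k-1}.
\]
We call $u$ its \emph{payload}. The payload may be empty, so each $0^k$ is a packet. Let $\G$ be the set of all concatenations of packets, including $\epsilon$; its members are the \emph{good} words. A nonempty prefix of a packet is a packet, so $\G$ is closed under taking prefixes. Let $Y$ be the shift space generated by $\G$.

\subsection{Dynamics of $Y$}

Put $t(n)=1+\lceil\log_2(n+1)\rceil$, so that $n<2^{t(n)-1}$.

\begin{lemma}\label{pad}
If $w\in\Bl(Y)$ and $k\ge t(|w|)$, then $0^kw$ is good.
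\end{lemma}
\begin{proof}
As a suffix of a good word, $w$ has the form $0^jug$ with $j\ge0$, $u\in D^*\cup(-D)^*$ and $g\in\G$. Since $|u|\le|w|<2^{k-1}$, the word $0^{k+j}u$ is a packet.
\end{proof}

\begin{proposition}\label{spec}
The shift space $Y$ has both the weak and the almost specification property.
\end{proposition}
\begin{proof}
Let $w_1,\dots,w_m\in\Bl(Y)$. Appending a good word to a member of $\Bl(Y)$ gives a member of $\Bl(Y)$. Hence, by Lemma~\ref{pad},
\[
w_1\,0^{k_2}w_2\cdots0^{k_m}w_m\in\Bl(Y)\qquad\text{whenever all }k_i\ge t(|w_i|).
\]
This gives weak specification, even for any number of words and all longer gaps.

Now let $\theta(n)=\min\{n,t(n)\}$, and overwrite the first $\theta(|w_i|)$ symbols of $w_i$ with zeros. The result $v_i$ is good: either it consists of zeros, or Lemma~\ref{pad} applies to the remaining suffix of $w_i$. So $v_1\cdots v_m$ is good.
\end{proof}

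\subsection{The decoder and the entropy of $Y$}

The decoder reads a word $x\in D^*$ from left to right and writes one symbol of $A$ for each symbol read. It works in rounds of two stages, and stops when the input runs out.
\begin{enumerate}
\item It reads up to and including the first $3$ or $4$, writing only zeros. Let $b_1\cdots b_{k-1}c$ be this \emph{header}, with $b_i\in\{1,2\}$ and $c\in\{3,4\}$. Let $\ell<2^{k-1}$ be the number with binary digits $b_1-1,\dots,b_{k-1}-1$ (so $\ell=0$ if $k=1$).
\item It copies the next $\ell$ symbols, with sign $+$ if $c=3$ and with sign $-$ if $c=4$.
\end{enumerate}
Denote the output by $\Phi(x)$. Here is an example with three rounds:
\[
\begin{array}{r|rrrrr|rrr|r}
x&2&1&4&3&1&2&3&4&3\\
\Phi(x)&0&0&0&-3&-1&0&0&4&0
\end{array}
\]

\begin{lemma}\label{decode}
We have $\Phi(D^*)=\G$. In particular, there are at most $4^n$ good words of length $n$.
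\end{lemma}
\begin{proof}
Every round, finished or not, writes a packet. Conversely, each packet $0^ku$ is the output of a finished round. Its input is the header of length $k$ that records $|u|$ and the sign of $u$ (either sign if $u=\epsilon$), followed by the absolute values of the symbols of $u$. Concatenating such inputs produces any good word.
\end{proof}

\begin{corollary}\label{two}
The shift space $Y$ has entropy $\log4$ and two measures of maximal entropy with disjoint supports.
\end{corollary}
\begin{proof}
By Lemmas~\ref{pad} and~\ref{decode}, $\Bl(Y)$ has at most $4^{n+t(n)}$ words of length $n$, so $\htop(Y)\le\log4$. Every word of $D^*\cup(-D)^*$ is a payload, so $Y$ contains the disjoint full shifts $D^\N$ and $(-D)^\N$. Their uniform Bernoulli measures have entropy $\log4$.
\end{proof}

\subsection{Construction of the extension $X$}

Enlarge the input alphabet to $E=D\cup S$, where $S$ consists of nine new symbols called \emph{resets}. On reading a reset, the decoder writes $0$, abandons the current round and starts a new one. Thus
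\begin{equation}\label{reset}
\Phi(s_1x_1\cdots s_mx_m)=0\,\Phi(x_1)\cdots0\,\Phi(x_m)\qquad(s_i\in S,\ x_i\in D^*).
\end{equation}
For $x\in E^*$, let $\hat x$ be the two-row word with upper row $x$ and lower row $\Phi(x)$. Its symbols are its columns. Apart from the nine \emph{reset columns} $\binom s0$, only twelve columns occur, namely $\binom d0$, $\binom dd$ and $\binom d{-d}$ for $d\in D$. The number nine was chosen so that $\#E=13>12$.

Let $\G_X$ consist of $\epsilon$ and all $\hat x$ such that $x$ begins with a reset. It is closed under taking prefixes because the decoder never looks ahead, and under concatenation by \eqref{reset}. Let $X$ be the shift space it generates. Again by \eqref{reset},
\begin{equation}\label{sync}
\text{every word of $\Bl(X)$ that begins with a reset column lies in $\G_X$.}
\end{equation}

\begin{proposition}\label{ext}
The shift space $X$ is intrinsically ergodic, and $Y$ is a factor of $X$.
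\end{proposition}
\begin{proof}
By \eqref{reset} and Lemma~\ref{decode}, the lower rows of the nonempty words of $\G_X$ are exactly the words $0g$ with $g\in\G$. So passing to the lower row maps $\Bl(X)$ onto $\Bl(Y)$, and hence $X$ onto $Y$.

For uniqueness we may take $X$ two-sided. Let $\Omega\subset E^\Z$ be the set of sequences with resets at infinitely many negative coordinates. Running the decoder from these resets turns each $x\in\Omega$ into a point $\hat x\in X$ with upper row $x$, and by \eqref{sync} this is the only such point. So $x\mapsto\hat x$ is a shift-commuting Borel isomorphism from $\Omega$ onto the set $\hat\Omega$ of points of $X$ with upper row in $\Omega$. The uniform Bernoulli measure on $E^\Z$ is carried by $\Omega$. Its image $\mu$ therefore has entropy $\log13$, and every other invariant measure carried by $\hat\Omega$ has smaller entropy.

Let $\nu\ne\mu$ be an ergodic measure on $X$. If some reset column has positive $\nu$-measure, then $\nu(\hat\Omega)=1$ by the ergodic theorem. Otherwise $\nu$ lives on twelve symbols. In both cases its entropy is less than $\log13$. By the ergodic decomposition, $\mu$ is the only measure of maximal entropy.
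\end{proof}

\subsection{Climenhaga--Thompson decompositions}

Following \cite{CT,KOR}, a triple $(\Cp,\HH,\Cs)$ of subsets of $\Bl(Z)$ is a \emph{Climenhaga--Thompson decomposition} for $Z$ if the following hold.
\begin{enumerate}[(I)]
\item Each word of $\Bl(Z)$ equals $uvu'$ for some $u\in\Cp$, $v\in\HH$, $u'\in\Cs$.
\item For some fixed length, the words of any finite list from $\HH$ can be joined into a word of $\Bl(Z)$ by connecting words of that length.
\item For each $M$ there is $\tau$ such that every $uvu'\in\Bl(Z)$ as in (I) with $|u|,|u'|\le M$ extends to a word of $\HH$ by adding at most $\tau$ symbols on each side.
\end{enumerate}

The next lemma is the finiteness argument of \cite[Section~4]{CT}.

\begin{lemma}\label{dec}
Let $\HH\subset\Bl(Z)$ be closed under concatenation and contain a word of length one. Suppose that every word of $\Bl(Z)$ is a suffix of a word of $\HH$. If $(\Cp,\HH,\{\epsilon\})$ satisfies \textup{(I)}, then it satisfies \textup{(II)} and \textup{(III)}.
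\end{lemma}
\begin{proof}
For (II), use the word of length one as the connecting word. For (III), choose for each of the finitely many $u\in\Cp$ with $|u|\le M$ a word $p_u$ with $p_uu\in\HH$. Then $p_uuv\in\HH$ for all $v\in\HH$, so $\tau=\max_u|p_u|$ works.
\end{proof}

\begin{proposition}\label{CT}
The shift spaces $X$ and $Y$ have Climenhaga--Thompson decompositions with $h(\G_X)>h(\Cp_X\cup\Cs_X)$ and $h(\G_Y)<h(\Cp_Y\cup\Cs_Y)$.
\end{proposition}
\begin{proof}
Put $\Cs_X=\Cs_Y=\{\epsilon\}$.

Let $\Cp_X$ consist of the words of $\Bl(X)$ with no reset column. By \eqref{sync}, cutting a word just before its first reset column, if it has one, gives (I). So Lemma~\ref{dec} applies to $\G_X$. This set has $9\cdot13^{n-1}$ words of length $n\ge1$, whence
\[
h(\G_X)=\log13>\log12\ge h(\Cp_X\cup\Cs_X).
\]

Let $\G_Y$ consist of the good words $g$ with at most $|g|/4$ nonzero symbols, and let $\Cp_Y=\Bl(Y)$. Then (I) holds with $v=\epsilon$. The set $\G_Y$ contains $0$ and is closed under concatenation. By Lemma~\ref{pad} it contains $0^kw$ whenever $w\in\Bl(Y)$ and $k$ is large enough. So Lemma~\ref{dec} applies again. Choosing first the positions and then the values of the nonzero symbols, we see that $\G_Y$ has at most $2^n8^{n/4}$ words of length $n$. Hence
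\[
h(\G_Y)\le\tfrac74\log2<\log4=h(\Cp_Y\cup\Cs_Y).\qedhere
\]
\end{proof}

\subsection{The main theorem}

\begin{theorem}[Kwietniak, Oprocha and Rams \cite{KOR}]\label{main}\leavevmode
\begin{enumerate}[\upshape(i)]
\item Some shift space with almost specification has more than one measure of maximal entropy.
\item Some shift space with weak specification has more than one measure of maximal entropy.
\item Some shift space has almost specification and lacks weak specification.
\item There are shift spaces $X$ and $Y$, with $Y$ a factor of $X$, such that
\begin{enumerate}[\upshape(a)]
\item they have Climenhaga--Thompson decompositions $(\Cp_X,\G_X,\Cs_X)$ and $(\Cp_Y,\G_Y,\Cs_Y)$;
\item $h(\G_X)>h(\Cp_X\cup\Cs_X)$ and $h(\G_Y)<h(\Cp_Y\cup\Cs_Y)$;
\item $X$ has exactly one measure of maximal entropy;
\item $Y$ has more than one.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
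Proposition~\ref{spec} and Corollary~\ref{two} give (i) and (ii). Propositions~\ref{ext} and~\ref{CT} and Corollary~\ref{two} give (iv).

For (iii), take the familiar shift space of binary sequences containing at most one $1$. One change turns any word of its language into a block of zeros, which gives almost specification. No word $1v1$ is in its language, so weak specification fails.
\end{proof}

\begin{rem}
The example for (iii) in \cite{KOR} is also mixing, has dense periodic points and is not intrinsically ergodic. The theorem does not ask for this, but their idea of constraining the square positions yields such an example inside $Y$.

Call a packet \emph{special} if its payload has $\pm1$ at every position whose index is a perfect square. Let $Y'\subset Y$ be generated by the set $\G'$ of concatenations of special packets. Gaps between squares are unbounded, so $Y'$ contains $D^\N$ and $(-D)^\N$ and has the two measures of maximal entropy from Corollary~\ref{two}. For $u\in\Bl(Y')$ and nonempty $g\in\G'$ we have $u0^jg\in\Bl(Y')$ for all $j\ge0$, and $ggg\cdots\in Y'$. Thus $Y'$ is mixing and has dense periodic points.

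Overwriting as in Proposition~\ref{spec} turns a word of $\Bl(Y')$ of length $n$ into one packet followed by a word of $\G'$. At most $\sqrt n$ further changes make that packet special, so $Y'$ has almost specification. Finally, let $w$ consist of $n\ge1$ fours and let $0vw\in\Bl(Y')$. Then $w$ fills positions $i+1,\dots,i+n$ of a payload, for some $i\le|v|$, and none of these numbers is a square. Hence $n\le2\sqrt i$ and $|v|\ge n^2/4$, so weak specification fails.
\end{rem}

\begin{rem}
The strict inequality for $Y$ in (iv)(b) is the reason for thinning $\G$ out to $\G_Y$. The set $\G$ itself has entropy $\log4=\htop(Y)$, so it could give only equality. The same happens in the preprint of \cite{KOR}, where the good words and the prefixes in the decomposition of the factor both have entropy $\log4$. On the other hand, (I) and the strict inequality force $h(\Cp_Y\cup\Cs_Y)=\htop(Y)$, so no choice of $\Cp_Y$ and $\Cs_Y$ could have smaller entropy than ours.
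\end{rem}

\end{document}
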